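\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\E}{{\rm e}}
\newcommand{\dv}{\operatorname{div}}

\title[Systems with homogeneous components]
{Dulac functions and limit cycles\\ of systems with homogeneous components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximum number of limit cycles of the family
$\dot x=ax+by,$ $\dot y=cx^3+dx^2y+exy^2+fy^3$ is exactly three, and
that there is at most one when $af\le0.$ The upper bounds come from
explicit Dulac functions and from an extension of the
Bendixson--Dulac method to the first two derivatives of the
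characteristic exponent. We also show that, for all odd $n\ne m,$ a
planar system whose components are homogeneous polynomials of degrees
$n$ and $m$ can have $(n+m)/2+1$ limit cycles. This answers in the
negative two questions of Gasull, who asked whether the maxima are
two and $(n+m)/2,$ respectively. No step needs a computer.
\end{abstract}

\maketitle

\section{Introduction}

There are few families of polynomial vector fields for which the
number of limit cycles asked for in Hilbert's 16th problem is known
exactly. In this paper we obtain it for the simplest of the families
\begin{equation}\label{eq:nm}
\dot x=P_n(x,y),\quad \dot y=Q_m(x,y),
\end{equation}
where $P_n$ and $Q_m$ are real homogeneous polynomials of degrees $n$
and $m,$ that has limit cycles. This family is
\begin{equation}\label{eq:13}
\begin{cases}
\dot x=ax+by,\\
\dot y=cx^3+dx^2y+exy^2+fy^3.
\end{cases}
\end{equation}

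In 1997, Cima, Gasull and Ma\~nosas (\cite{CGM}) showed that
\eqref{eq:nm} can have limit cycles only when $n$ and $m$ are odd and
different, and in that case they constructed $(n+m)/2$ of them. Gasull
asks in \cite[Problem 2]{Gas} whether this is the maximum, and in
\cite[Problem 3(i)]{Gas} whether two is the maximum for
\eqref{eq:13}. Even the second question is listed as unresolved in
the recent work \cite{CXZ}.

Previous efforts have concentrated on the one-parameter subfamily
\begin{equation}\label{eq:sub}
\dot x=y,\quad \dot y=-x^3+dx^2y+y^3.
\end{equation}
Gasull and Giacomini (\cite{GG06}) proved that it has at most one
limit cycle for $-3/\sqrt[3]2<d<0.$ Another proof, which includes the
left endpoint, is given in \cite{CXZ}. Zhuang and Liu obtained the
uniqueness for every $d$ by studying the separatrices at infinity, see
the account in \cite[Sec.~3.2]{CXZ}. Our results are the following.

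\begin{theorem}\label{th:main}
The maximum number of limit cycles of the family \eqref{eq:13} is
three. If $af\le0,$ there is at most one limit cycle, and it is
hyperbolic.
\end{theorem}

\begin{theorem}\label{th:low}
For all odd $n\ne m$ there are systems \eqref{eq:nm} with at least
$(n+m)/2+1$ limit cycles.
\end{theorem}

The upper bounds are Theorem \ref{th:one} of Section \ref{se:one} and
Theorem \ref{th:three} of Section \ref{se:three}. Theorem
\ref{th:low}, which provides the three limit cycles of
\eqref{eq:13}, is proved in Section \ref{se:low}.

We follow the approach of Gasull and Giacomini in \cite{GG21}. They
attach to a vector field $X$ a function $V$ suggested by its geometry,
for instance the numerator of the curvature of its orbits, in such a
way that the expression $M$ below becomes a square times a factor
whose sign is easy to decide. We need this form of the
Bendixson--Dulac theorem, which corresponds to $s=1$ in \cite{GG21}.

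\begin{theorem}[Bendixson--Dulac]\label{th:bd}
Let $X$ be a planar vector field and $V$ a function, both of class
$\mathcal C^1,$ and set $M=\nabla V\cdot X-V\dv X.$
\begin{enumerate}[(i)]
\item If $M\le0$ and $M\not\equiv0$ on a periodic orbit, and $V$ is
positive at one of its points, then the orbit is hyperbolic and
repelling.
\item A simply connected open set on which $V>0,$ and on which $M$
keeps its sign and is almost everywhere nonzero, contains no periodic
orbit.
\end{enumerate}
\end{theorem}

The role of $V$ is to correct the integral of the divergence by an
exact derivative, so that the integrand acquires a sign. When $af>0$
we apply the same idea to the first and second derivatives of that
integral with respect to the amplitude of the orbit. The corrected
expressions are \eqref{eq:second} and \eqref{eq:theta}.

Several other ingredients are classical. The normal form
\eqref{eq:abel} of an Abel equation goes back to R. Liouville and
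Appell (\cite{App}), and the formula for the Schwarzian derivative of
a scalar flow is the one used by Lloyd (\cite{Llo}). Comparing two
arcs of the same orbit is customary for Li\'enard systems, see
\cite{Cop,Ryc}. To our knowledge, midpoints and half-widths of arcs
also appear in the preprint \cite{OAI} on quintic Li\'enard systems.
We use no result of these last three works.

\section{Preliminary results}\label{se:pre}

Subscripts that are variables denote derivatives. We write $\E$ for
the base of the exponential, to distinguish it from the coefficient
$e.$

\subsection{Proof of Theorem \ref{th:bd}}
Along an orbit, the derivative of $V\exp(-\int\dv X\dd t)$ has the
sign of $M.$ In case $(i)$ this function decreases strictly over each
period, so $V$ cannot vanish on the periodic orbit. Hence $V>0$ there
and $\oint\dv X\dd t=-\oint M/V\dd t>0.$ Item $(ii)$ follows from
$\dv(X/V)=-M/V^2$ and Green's formula.

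\subsection{Reduction of the family}

\begin{lemma}\label{le:red}
If \eqref{eq:13} has a limit cycle, then a linear change of variables
and time, which preserves the sign of $af,$ transforms it into
\begin{equation}\label{eq:red}
\begin{cases}
\dot x=y,\\
\dot y=Q(x,y):=ay-x^3+dx^2y+exy^2+fy^3,
\end{cases}
\end{equation}
where either $a=-1,$ or $a=0$ and $f\ge0.$ Moreover, two of the
numbers $a,d,f$ have strictly opposite signs.
\end{lemma}

\begin{proof}
If $b=0,$ then $x$ is monotone along the orbits. Hence $b\ne0,$ and we
take $ax+by$ as the new $y.$ We get $\dot x=y,$ $\dot y=ay+C(x,y),$
where $C$ is a cubic form with $C(0,1)=f/b^2.$ If $C(1,0)=0,$ the line
$y=0$ is invariant and there is no periodic orbit. Otherwise, the
signs of $\dot y$ at the maximum and the minimum of $x$ on a periodic
orbit force $C(1,0)<0,$ and a homothety gives $C(1,0)=-1.$

The change $(y,t)\to(-y,-t)$ reverses the signs of $a,d,f,$ and the
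substitution $(x,y,t)\to(\lambda x,\lambda^2y,t/\lambda),$
$\lambda>0,$ turns $(a,d,e,f)$ into
$(a/\lambda,\lambda d,\lambda^2e,\lambda^3f).$ This gives
\eqref{eq:red}.

Finally, $V=\E^{ex^2}$ gives $M=-V(a+dx^2+3fy^2).$ If $a=d=f=0,$ the
flow preserves the measure $V^{-1}\dd x\dd y$ and has no limit cycle.
Otherwise the last assertion follows from Theorem \ref{th:bd}$(ii).$
\end{proof}

From now on $X$ is the vector field of \eqref{eq:red} and
\[
\Delta:=2d^3+9de+27f.
\]
The origin is the only equilibrium, so the periodic orbits are nested
around it. They turn clockwise, and they are symmetric with respect to
the origin because $X$ is odd. By the Poincar\'e--Bendixson theorem,
if all of them are repelling, there is at most one.

\subsection{The two arcs of an orbit}\label{ss:arcs}
Let $\mathcal A$ be the open set of those $\eta>0$ for which the orbit
through $(\eta,0)$ reaches the $y$-axis in both directions of time. It
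contains the amplitudes (the maxima of $x$) of the periodic orbits. It
also contains every number between two amplitudes, because $x$ is
monotone on each side of $y=0$ and the annulus between two periodic
orbits has no equilibria.

For $\eta\in\mathcal A,$ the corresponding half turn consists of two
graphs $y_-(x,\eta)<0<y_+(x,\eta),$ $0\le x<\eta.$ The functions
$u_\pm=1/y_\pm$ are analytic, tend to $\pm\infty$ as $x\to\eta,$ and
solve
\[
u_x=x^3u^3-(a+dx^2)u^2-exu-f.
\]
By symmetry, the orbit is periodic if and only if $\eta$ is a zero of
\[
D(\eta):=u_+(0,\eta)+u_-(0,\eta).
\]
For $x>0$ put $\sigma=(a+dx^2)/(3x^3),$ and choose $\Lambda(x)>0$ and
$\xi(x)$ with
\[
\Lambda_x/\Lambda=ex+3x^3\sigma^2,\qquad \xi_x=x^3/\Lambda^2.
\]
Then $W=\Lambda(u-\sigma)$ satisfies
\begin{equation}\label{eq:abel}
W_\xi=W^3-I,\qquad I=\frac{\Lambda^3}{x^3}J,\qquad
J=\sigma_x+2x^3\sigma^3+ex\sigma+f.
\end{equation}
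If $a=0,$ then $J=\Delta/27-d/(3x^2).$ If $a=-1,$ then $J=g(r),$ where
\begin{equation}\label{eq:g}
r=\frac d3-\frac1{3x^2},\qquad
g(r)=2r^3+9r^2+(e-5d)r+f+\frac23d^2.
\end{equation}
Here $r$ increases from $-\infty$ to $d/3,$ and $27g(d/3)=\Delta.$

Let $W_\pm$ correspond to $u_\pm.$ We follow them from the turning
point towards the $y$-axis, using $\tau=\xi(\eta)-\xi(x)>0.$ A prime
denotes the derivative with respect to $\tau,$ for fixed $\eta.$ The
symbol $\partial$ denotes the derivative with respect to $\xi(\eta),$
for fixed $x.$ These two derivatives commute. Since the arcs move
outwards with $\eta,$ the functions $v_\pm=\mp\partial W_\pm$ are
positive. Define
\begin{gather*}
p=\frac{W_++W_-}2,\qquad \delta=\frac{W_+-W_-}2>0,\qquad
v=\sqrt{v_+v_-},\\
L=\log\frac{v_-}{v_+},\qquad
S=\partial L\;\partial\log v-\partial^2L.
\end{gather*}
The function $L(x,\eta)=\log|\partial u_-/\partial u_+|$ extends
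continuously to $x=0,$ and $D_\eta$ has the sign of $L(0,\eta).$ At a
periodic orbit, $\E^{L(0,\eta)}$ is the derivative of the half return
map $y_+\mapsto-y_-.$ Thus $2L(0,\eta)$ is the integral of the
divergence along that orbit.

\begin{lemma}\label{le:id}
The following identities hold:
\begin{gather}
p'=I-(p^2+3\delta^2)p,\quad \delta'=-(\delta^2+3p^2)\delta,\quad
(v/\delta)'=-2v\delta,\label{eq:pd}\\
L'=12p\delta,\qquad S'=12v^2\sinh L,\label{eq:LS}\\
\partial L+2\frac v\delta\sinh\frac L2
=8\int_0^\tau v\delta\sinh\frac L2\dd\tau.\label{eq:second}
\end{gather}
Moreover, with $\epsilon=\sqrt{2\tau}\to0$ and $I_0$ the value of $I$
at $x=\eta,$
\begin{equation}\label{eq:exp}
\begin{gathered}
p=\tfrac15I_0\epsilon^2+O(\epsilon^4),\quad
\delta=\epsilon^{-1}+O(\epsilon^4),\quad
v=\epsilon^{-3}+O(\epsilon^2),\\
L=\tfrac45I_0\epsilon^3+O(\epsilon^5),\quad
S=-\tfrac{48}5I_0\epsilon^{-1}+O(\epsilon).
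\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
With $\omega=1/W,$ equation \eqref{eq:abel} becomes
$\xi_\omega=-\omega/(1-I\omega^3),$ which is regular at $\omega=0.$
Hence $\tau=\omega^2/2+I_0\omega^5/5+O(\omega^7),$ and
\[
W_\pm=\pm\epsilon^{-1}+\tfrac15I_0\epsilon^2+O(\epsilon^4),
\]
with remainders analytic in $(\epsilon,\eta).$ As
$\partial\epsilon=1/\epsilon,$ we get
$v_\pm=\epsilon^{-3}\mp\frac25I_0+O(\epsilon^2),$ and \eqref{eq:exp}
follows by termwise differentiation.

From $W_\pm'=I-W_\pm^3$ and $(\log v_\pm)'=-3W_\pm^2$ we obtain
\eqref{eq:pd} and the formula for $L'.$ Applying $\partial$ twice to
the second equation, we see that the Schwarzian derivatives
$S_\pm=\partial^2\log v_\pm-\frac12(\partial\log v_\pm)^2$ satisfy
$S_\pm'=-6v_\pm^2.$ Since $v_\pm=v\E^{\mp L/2},$ we have $S=S_+-S_-,$
which gives $S'.$ Finally,
\begin{align*}
(\partial L)'&=-6(W_+v_++W_-v_-)
=12v\delta\sinh\tfrac L2-12vp\cosh\tfrac L2,\\
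\big(2\tfrac v\delta\sinh\tfrac L2\big)'
&=-4v\delta\sinh\tfrac L2+12vp\cosh\tfrac L2.
\end{align*}
We add these equalities and integrate. The left-hand side of
\eqref{eq:second} is $O(\epsilon),$ so no constant appears.
\end{proof}

When $a=-1,$ the function $J$ is negative near $x=0$ and, by
\eqref{eq:g}, it changes sign at most three times. We call
$x_1,x_2,x_3$ the points where it does so, in increasing order, and
give the value $\infty$ to the missing ones.

\begin{lemma}\label{le:sign}
Let $a=-1$ and $\eta\in\mathcal A.$ Each of the subsets $\{p<0\}$ and
$\{L<0\}$ of $0<x<\eta$ is an interval, possibly empty. Moreover:
\begin{enumerate}[(i)]
\item If $\eta\le x_2,$ then $p>0$ and $L(0,\eta)>0.$
\item If $x_2<\eta\le x_3,$ both intervals are nonempty and have
$\eta$ as right endpoint.
\item If $\eta>x_3,$ then $p$ and $L$ are positive on $[x_3,\eta).$ If
$\{p<0\}$ is nonempty, its right endpoint lies in $(x_2,x_3),$ and
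$p>0$ to the right of it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat p=p\exp\int(p^2+3\delta^2)\dd\tau.$ It tends to zero with
$\tau,$ and $\hat p'$ has the sign of $J.$ So, as $x$ decreases from
$\eta,$ the function $\hat p$ starts at zero and it strictly increases
on $(x_3,\infty),$ decreases on $(x_2,x_3),$ increases on $(x_1,x_2)$
and decreases on $(0,x_1).$ As $x\to0,$ the functions $u_\pm$ stay
bounded and $\sigma\to-\infty,$ so $p>0$ for small $x.$ Therefore
$\eta>x_1$ and $p>0$ on $(0,x_1].$ All the assertions on $p$ follow.
Those on $L$ follow from $L'=12p\delta,$ because $L$ also starts at
zero.
\end{proof}

\begin{cor}\label{co:J}
Assume that $a=-1$ and $J$ changes sign at most once, or that $a=0$
and $J>0.$ Then \eqref{eq:red} has at most one periodic orbit, and it
is hyperbolic.
\end{cor}

\begin{proof}
In the first case use Lemma \ref{le:sign}$(i).$ In the second,
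$\hat p'>0,$ so again $p>0$ and $L(0,\eta)>0.$ Thus every periodic
orbit is hyperbolic and repelling.
\end{proof}

\section{Systems with $af\le0$}\label{se:one}

We cover the parameters not reached by Corollary \ref{co:J} with three
explicit functions.

\subsection{Three auxiliary functions}
The first one is, like the curvature function of \cite{GG21}, the
determinant of $X$ and a second vector field. We choose that field so
that the odd powers of $y$ disappear from $M.$

\begin{prop}\label{pr:1}
If $a=-1,$ $d\ge0,$ $f\ge0$ and $e\le5d,$ then \eqref{eq:red} has at
most one periodic orbit, and it is hyperbolic.
\end{prop}

\begin{proof}
Put $z=ex^2,$ $E_0=\int_0^1\E^{zs}\dd s$ and
$E_1=\int_0^1(1-s)\E^{zs}\dd s.$ They satisfy $E_0=1+zE_1$ and
$(xE_1)_x=2E_0-3E_1.$ For
\[
V=E_0y^2-xE_1Q
\]
these two relations give
\[
M=-y^2\int_0^1\big(2-3s+s(dx^2+3fy^2)\big)\E^{zs}\dd s.
\]
If $z\le0,$ the integral is at least
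$\E^{2z/3}\int_0^1(2-3s)\dd s>0.$ If $z>0,$ then $dx^2\ge z/5$ and it
is at least
\[
\int_0^1\Big(2-3s+\frac{zs}5\Big)\E^{zs}\dd s
=\sum_{i\ge0}\frac{i^2-3i+5}{5(i+2)!}\,z^i>0.
\]
Since $V(x,0)=x^4E_1>0$ for $x\ne0,$ Theorem \ref{th:bd}$(i)$ applies
to every periodic orbit.
\end{proof}

The other two functions vanish on hyperbolas whose asymptotes are zero
lines of the cubic part of a comparison system.

\begin{prop}\label{pr:2}
If $a\le0,$ $d<0,$ $f\ge0$ and $\Delta\le0,$ then \eqref{eq:red} has
no periodic orbit.
\end{prop}

\begin{proof}
Put $\theta=d/3,$ $\kappa=e+3\theta^2$ and
$f_0=\theta(\theta^2-\kappa).$ Then $\Delta=27(f-f_0),$ so
$f_0\ge f\ge0$ and $\kappa\ge\theta^2>0.$ Let $X_0=(y,Q_0)$ be the
field obtained by replacing $(a,f)$ by $(0,f_0).$ With $w=x-\theta y$
and $N=w^2-\kappa y^2$ we have $Q_0=-wN.$ The function
$V=(1+\kappa N)\E^{-\kappa w^2}$ is smaller than $V(0,0)=1$ outside the
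origin, and
\[
\nabla V\cdot X_0=-2\theta\kappa^2w^2N^2\E^{-\kappa w^2}\ge0.
\]
This expression vanishes only on three lines, so $X_0$ has no periodic
orbit.

Suppose that $X$ has a periodic orbit $\Gamma.$ Its outer normal is
$(-Q,y),$ and $X_0\cdot(-Q,y)=y^2\big((f_0-f)y^2-a\big)\ge0.$ Hence
the negative $X_0$-orbit of a point of $\Gamma$ stays in the closed
region bounded by $\Gamma.$ It stays away from the origin by the
monotonicity of $V.$ This contradicts the Poincar\'e--Bendixson
theorem.
\end{proof}

\begin{prop}\label{pr:3}
Let $a=-1$ and $f\ge0,$ and assume that $d<0$ or $e>5d.$ If the
polynomial $g$ of \eqref{eq:g} has a negative local minimum at a point
of $(-\infty,d/3),$ then \eqref{eq:red} has no periodic orbit.
\end{prop}

\begin{proof}
Call this point $-\rho,$ so that $d+3\rho>0.$ The conditions $g_r=0,$
$g_{rr}\ge0$ and $g<0$ at $-\rho$ give
\begin{equation}\label{eq:rho}
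e=5d+6\rho(3-\rho),\quad \rho\le\tfrac32,\quad
0\le f<\rho^2(9-4\rho)-\tfrac23d^2.
\end{equation}
Either hypothesis, $d<0$ or $e>5d,$ implies $\rho>0.$ Define
$\theta=(d+\rho)/2$ and $\nu=e-2\theta\rho.$ Then
\[
\rho\nu-\rho^2(9-4\rho)+\tfrac23d^2
=(d+3\rho)\big(\rho(3-\rho)+\tfrac23d\big).
\]
The last factor is positive, because
$(2d/3)^2<\frac23\rho^2(9-4\rho)<\rho^2(3-\rho)^2.$ Hence
$\rho\nu>f,$ and $\nu>0.$ With $N=x^2-2\theta xy-\nu y^2$ we can write
\[
Q=-y-(x+\rho y)N-(\rho\nu-f)y^3.
\]
We take $V=\beta+N,$ where $\beta,$ a number $\alpha$ and a function
$M_0\ge0$ are given by
\begin{align*}
\beta&=\frac1\nu,&\alpha&=\beta(\rho+2\theta),&
M_0&=2\theta\beta^2&&\text{if }\theta\ge0,\\
\beta&=\frac1{\nu+2\theta^2},&\alpha&=\beta\rho,&
M_0&=-2\theta\beta\big((x-\theta y)^2+(\nu+\theta^2)y^2\big)
&&\text{if }\theta<0.
\end{align*}
In both cases a direct expansion gives
\begin{multline*}
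M=M_0+\rho V^2+(1-\alpha)(\beta+x^2+\nu y^2)\\
+(\rho\nu-f)y^2(2V+\beta+x^2+\nu y^2).
\end{multline*}

We claim that $\alpha<1.$ If $\theta\ge0,$ then $d\ge-\rho$ and
\[
\nu-\rho-2\theta=(4-\rho)d+16\rho-7\rho^2\ge6\rho(2-\rho)>0.
\]
If $\theta<0,$ we use that
$2(\nu+2\theta^2-\rho)=(d+5)^2-\chi(\rho),$ where
$\chi(\rho)=13\rho^2-34\rho+25$ is convex. There are three cases:
\begin{enumerate}[(A)]
\item For $\rho\le1,$ we have
$(d+5)^2>(5-3\rho)^2=\chi+4\rho(1-\rho)\ge\chi.$
\item For $1\le\rho\le7/6,$ \eqref{eq:rho} gives $d^2<9,$ so
$(d+5)^2>4\ge\chi.$
\item For $7/6\le\rho\le3/2,$ it gives $d^2<81/8<3.19^2,$ so
$(d+5)^2>1.81^2>13/4\ge\chi.$
\end{enumerate}
The claim follows, and so $M>0$ on $\{V\ge0\}.$ In particular, no
periodic orbit meets the hyperbola $\{V=0\}.$ The two components of
$\{V<0\}$ are convex and do not contain the origin, so they contain no
periodic orbit. The set $\{V>0\}$ is simply connected, and Theorem
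\ref{th:bd}$(ii)$ ends the proof.
\end{proof}

\subsection{Uniqueness of the limit cycle}

\begin{theorem}\label{th:one}
If $af\le0,$ system \eqref{eq:13} has at most one limit cycle, and it
is hyperbolic.
\end{theorem}

\begin{proof}
By Lemma \ref{le:red} we consider \eqref{eq:red} with $f\ge0.$ If
$a=0,$ then $d<0.$ Proposition \ref{pr:2} applies when $\Delta\le0,$
and Corollary \ref{co:J} when $\Delta>0.$

Let $a=-1.$ After Propositions \ref{pr:1} and \ref{pr:2}, two cases
remain: $d<0<\Delta,$ and $e>5d\ge0.$ In both, $g(d/3)\ge0.$ If $J$
changes sign at most once, we use Corollary \ref{co:J}. Otherwise $g$
has a negative local minimum in $(-\infty,d/3),$ and we use
Proposition \ref{pr:3}.
\end{proof}

\begin{remark}
For \eqref{eq:sub} with $d<0,$ only the first paragraph of this proof
is needed, and $\Delta=2d^3+27$ vanishes precisely at the value
$-3/\sqrt[3]2$ found in \cite{GG06}. This gives a short proof of the
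uniqueness for all $d,$ as requested in \cite[Problem 3(ii)]{Gas}.
\end{remark}

\section{Systems with $af>0$}\label{se:three}

By Lemma \ref{le:red} we may assume throughout this section that
\[
a=-1,\qquad d>0,\qquad f<0.
\]
Our goal is to show that $\eta\mapsto L(0,\eta)$ cannot take the signs
$-,+,-$ in this order.

\subsection{A Dulac function for the Schwarzian derivative}
We start with the only property of $I,$ besides its signs, that we
need.

\begin{lemma}\label{le:I}
For $x>x_3$ it holds that $I_\xi\ge9I(I/2)^{2/3}.$
\end{lemma}

\begin{proof}
Put $z=1/(3x^2)=d/3-r.$ We have $J_x=6xz^2g_r$ and
$\Lambda_x/\Lambda=x(e+3r^2),$ so the inequality is equivalent to
\begin{equation}\label{eq:K}
2z^2\frac{g_r}g+e+3r^2-3z\ge3\Big(\frac g2\Big)^{2/3}.
\end{equation}
Here $g$ has three real roots, all smaller than $r.$ Thus $g,$ $g_r$
and $g_{rr}=12r+18$ are positive.

Assume first that $rg_r\ge3g,$ so that $r>0.$ We can write
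$g=2r^3+er+f+6z^2-3rz.$ By the inequality of the arithmetic and
geometric means,
\[
3(g/2)^{2/3}\le r^2+g/r=3r^2+e-3z+(f+6z^2)/r.
\]
As $f<0$ and $3/r\le g_r/g,$ we obtain \eqref{eq:K}.

Assume now that $rg_r<3g.$ The same inequality and Newton's
inequality, applied to the distances from $r$ to the three roots, give
\[
g_r\ge6(g/2)^{2/3},\qquad g_r^2\ge\tfrac32\,g\,g_{rr}.
\]
Since $e+3r^2-3z=g_r-3r(r+1)+12z,$ it suffices to show that
$g_r/2+12z\ge3r(r+1).$ If $r>0,$ then $g_r>rg_{rr}/2=6r^2+9r.$ If
$r\le0,$ then $r>-3/2$ and $12z>-12r\ge3r(r+1).$
\end{proof}

\begin{prop}\label{pr:S}
Let $\eta\in\mathcal A,$ with $\eta>x_3.$ Then $S<0$ on the closure of
$\{L<0\}$ in $0<x<\eta.$
\end{prop}

\begin{proof}
Assume that this set is nonempty. By Lemma \ref{le:sign} there are
$0<\tau_0<\tau_1$ such that $p>0$ on $(0,\tau_0),$ $p\le0$ on
$[\tau_0,\tau_1],$ $L>0$ on $(0,\tau_1),$ and the interval $\{L<0\}$
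starts at $\tau_1.$ On $(0,\tau_0)$ the function $I$ is first positive,
while $x>x_3,$ and afterwards nonpositive. Set
\[
R=3p/\delta,\qquad j=27I/\delta^3.
\]
We claim that
\begin{equation}\label{eq:RL}
R\le\frac{3L}{4+3L}\quad\text{on }(0,\tau_1).
\end{equation}
This is trivial on $[\tau_0,\tau_1),$ so we work on the largest
interval $(0,\tau_*)\subset(0,\tau_0)$ where $0<R<1.$ By Lemmas
\ref{le:id} and \ref{le:I},
\[
L'=4R\delta^2,\quad R'=\frac{\delta^2}9(j-18R+2R^3),\quad
\frac{j'}j\le\delta^2\big(3+R^2-(j/2)^{2/3}\big),
\]
the last inequality being valid while $I>0.$ We compare $j$ with
\[
Z(R)=R(45-54R+25R^2),
\]
which is the value of $j$ for which $R'=3\delta^2R(1-R)^2.$ Both $Z$
and $Z_R=3(15-36R+25R^2)$ are positive. At any point where $j\ge Z,$
\begin{equation}\label{eq:jZ}
\frac1{\delta^2}\Big(\log\frac jZ\Big)'\le
3+R^2-\Big(\frac Z2\Big)^{2/3}-3(1-R)^2\frac{RZ_R}Z.
\end{equation}
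The inequality of the means gives $(Z/2)^{2/3}\ge12Z/(32+Z).$
Moreover,
\begin{align*}
3+R^2-\frac{12Z}{32+Z}
&=(1-R)^2\,\frac{96(1-2R)-R(1-R)(21+25R)}{32+Z}\\
&\le3(1-R)^2\max\{1-2R,0\},
\end{align*}
while
\[
\frac{RZ_R}Z=1-2R+\frac{2R(18-29R+25R^2)}{45-54R+25R^2}
>\max\{1-2R,0\}.
\]
Hence the right-hand side of \eqref{eq:jZ} is negative. By
\eqref{eq:exp}, $j/Z\to1$ as $\tau\to0.$ Therefore $j\le Z$ while
$I>0,$ and obviously also afterwards.

It follows that $R'\le3\delta^2R(1-R)^2$ on $(0,\tau_*).$ So
$L-4R/(3(1-R))$ is nondecreasing there, and it starts at zero. This
proves \eqref{eq:RL} on $(0,\tau_*).$ It also prevents $R$ from
reaching $1,$ so $\tau_*=\tau_0$ and the claim holds.

Now consider
\begin{equation}\label{eq:theta}
\Theta=S+12\Big(\frac v\delta\Big)^2L\,\E^L.
\end{equation}
By \eqref{eq:exp} the singular terms cancel, and $\Theta\to0$ as
$\tau\to0.$ By Lemma \ref{le:id} and \eqref{eq:RL}, on $(0,\tau_1),$
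\begin{align*}
\Theta'&=12v^2\E^L\Big(\E^{-L}\sinh L-4\big(L-R(1+L)\big)\Big)\\
&\le12v^2\E^L\Big(\frac{\tanh L}{1+\tanh L}-\frac{4L}{4+3L}\Big)<0,
\end{align*}
because $\tanh L<L.$ Hence $S(\tau_1)=\Theta(\tau_1)<0.$ Finally,
$S'=12v^2\sinh L$ is negative on $\{L<0\}.$
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{th:three}
If $af>0,$ system \eqref{eq:13} has at most three limit cycles.
\end{theorem}

\begin{proof}
Suppose that there are four. Then the analytic function $D$ has four
isolated zeros in an interval contained in $\mathcal A,$ and $D_\eta$
changes sign at least three times there. So this interval contains
$\eta_1<\eta_2<\eta_3$ such that
\[
L(\bar x,\eta_1)<0,\qquad L(\bar x,\eta_2)>0,\qquad
L(\bar x,\eta_3)<0
\]
for $\bar x=0.$ By continuity, we can fix $\bar x\in(0,\eta_1)$ with
the same property. By Lemma \ref{le:sign}$(i),$ $\eta_1>x_2.$ For
$\eta\in[\eta_1,\eta_3]$ consider the interval
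\[
\mathcal N(\eta)=\{x\in[\bar x,\eta)\,:\,L(x,\eta)<0\}.
\]

We first show that it is never empty. Being nonempty is an open
condition on $\eta.$ Thus, if it fails, there is a largest $\eta^*$
with $\mathcal N(\eta^*)=\emptyset,$ and $\eta^*<\eta_3.$ By Lemma
\ref{le:sign}$(ii),$ $\eta^*>x_3.$ Take $\eta^{(i)}\downarrow\eta^*$
and $x^{(i)}\in\mathcal N(\eta^{(i)}).$ By Lemma \ref{le:sign}$(iii),$
$x^{(i)}<x_3,$ so we may assume that $x^{(i)}\to x^*\in[\bar x,x_3].$
Then $L(x^*,\eta^*)=0,$ while $L(\cdot,\eta^*)$ is nonnegative and not
identically zero on $[x^*,\eta^*).$ By \eqref{eq:second},
$\partial L>0$ near $(x^*,\eta^*).$ For large $i$ this gives
$L(x^{(i)},\eta^{(i)})>L(x^{(i)},\eta^*)\ge0,$ a contradiction.

Hence $\beta(\eta)=\inf\mathcal N(\eta)$ is defined on
$[\eta_1,\eta_3].$ It is upper semicontinuous, and
$\beta(\eta_1)=\beta(\eta_3)=\bar x<\beta(\eta_2).$ So it attains its
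maximum $\hat x>\bar x$ at an interior point $\hat\eta,$ and
$L(\hat x,\hat\eta)=0.$ Fix $x_0\in\mathcal N(\hat\eta).$ For $\eta$
close to $\hat\eta,$ the interval $\mathcal N(\eta)$ contains
$x_0>\hat x$ and its infimum is at most $\hat x.$ Therefore
$L(\hat x,\eta)\le0.$ In other words, $L(\hat x,\cdot)$ has a local
maximum at $\hat\eta,$ and at $(\hat x,\hat\eta)$ we have
\[
L=0,\qquad\partial L=0,\qquad S=-\partial^2L\ge0.
\]
If $\hat\eta>x_3,$ this contradicts Proposition \ref{pr:S}. If
$\hat\eta\le x_3,$ then $L(\cdot,\hat\eta)<0$ on $(\hat x,\hat\eta)$ by
Lemma \ref{le:sign}$(ii).$ Then \eqref{eq:second} gives
$\partial L<0,$ again a contradiction.
\end{proof}

\section{Systems of arbitrary odd degrees}\label{se:low}

Exchanging $x$ and $y$ if necessary, let $n<m.$ Put $k=m-n,$
$\kappa=(n+1)/k$ and $\mu(x)=\exp(-\kappa x^k).$ We consider
\begin{equation}\label{eq:pert}
\begin{cases}
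\dot x=y^n+\varepsilon A(x,y),\\
\dot y=-x^m+x^{k-1}y^{n+1}+\varepsilon B(x,y),
\end{cases}
\end{equation}
with $A$ and $B$ homogeneous of degrees $n$ and $m.$ Without the term
$x^{k-1}y^{n+1},$ this is the construction of $(n+m)/2$ limit cycles
presented in \cite{Gas}, following \cite{CGM}. That term creates a
polycycle at infinity, which is responsible for the additional limit
cycle.

\subsection{The Melnikov function}
For $\varepsilon=0,$ $\mu$ is an integrating factor of
\eqref{eq:pert}, with first integral
\[
H=\frac{\mu(x)y^{n+1}}{n+1}+\int_0^xs^m\mu(s)\dd s.
\]
Its level curves are ovals for
$0<h<h_*:=\int_0^\infty s^m\mu(s)\dd s.$ On compact subintervals of
$(0,h_*),$ the variation of $H$ after one turn is analytic and equals
$\varepsilon\mathcal M(h)+O(\varepsilon^2),$ where
\[
\mathcal M(h)=\iint_{\{H<h\}}\big((\mu A)_x+\mu B_y\big)\dd x\dd y.
\]
Hence, if $\mathcal M$ takes alternating signs at $\ell+1$ points,
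\eqref{eq:pert} has at least $\ell$ limit cycles for small
$\varepsilon\ne0.$

For a polynomial $w,$ even in $x$ and in $y,$ write
$[w](h)=\iint_{\{H<h\}}\mu w\dd x\dd y.$ Let $x_h$ be the largest
value of $x$ on $\{H=h\},$ and let $\lambda=\kappa x_h^k,$ which tends
to infinity as $h\to h_*.$

\begin{lemma}\label{le:asy}
The limit $[w](h_*)$ is finite. If $w$ is homogeneous of degree $m-1$
and $\psi(z)=z^{-n/(n+1)}w(1,z^{1/(n+1)}),$ then, as $h\to h_*,$
\[
[w]_h=\frac4{n+1}\big(\psi(1)\lambda+\kappa\psi_z(1)\log\lambda\big)+O(1).
\]
If $(n,m)=(1,3),$ then $[1]_h=O(\log\lambda).$
\end{lemma}

\begin{proof}
We have $[w]_h=4\int_0^{x_h}w\,y^{-n}\dd x,$ along the part of
$\{H=h\}$ in the first quadrant. There, in terms of $T=\kappa x^k,$
\[
z:=\Big(\frac yx\Big)^{n+1}
=\int_0^{\lambda-T}\Big(1+\frac sT\Big)^\kappa\E^{-s}\dd s.
\]
Uniformly for $1\le T\le\lambda,$ we get $z\ge1-\E^{T-\lambda}$ and
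\begin{equation}\label{eq:z}
z=1+\kappa/T+O(T^{-2})+O(\E^{(T-\lambda)/2}).
\end{equation}
In particular $|y|=O(1+|x|)$ on $\{H<h_*\},$ so $[w](h_*)$ is finite.

For homogeneous $w,$ we have $w\,y^{-n}\dd x=\psi(z)\dd T/(n+1).$ The
range $T\le1$ contributes $O(1),$ since there $y$ is bounded and
bounded away from zero. So does the range $T\ge\lambda-1,$ where
$\psi(z)=O\big((\lambda-T)^{-n/(n+1)}\big).$ In between, $z$ stays in
a compact subset of $(0,\infty),$ and it suffices to insert
\eqref{eq:z} into the Taylor expansion of $\psi$ at $1.$ For
$(n,m)=(1,3)$ and $w=1$ the integrand is $\dd T/(2T\sqrt z),$ and the
same splitting gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{th:low}}
Let $N=(n+m)/2.$ Call $\mathcal M_0,\dots,\mathcal M_N$ the Melnikov
functions of the following perturbations, in this order:
\[
A=x^n,\ x^{n-2}y^2,\ \dots,\ xy^{n-1};\qquad
B_y=x^{m-1},\ x^{m-3}y^2,\ \dots,\ y^{m-1},
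\]
the other component being zero. Rescaling $x$ by $h^{1/(m+1)}$ and $y$
by $h^{1/(n+1)}$ shows that, as $h\to0,$
\begin{equation}\label{eq:zero}
\mathcal M_i(h)\sim C_ih^{\gamma_i},\quad C_i>0,\quad
\gamma_{i+1}-\gamma_i=\frac{2k}{(n+1)(m+1)}>0.
\end{equation}
The span of $\mathcal M_{N-2},\mathcal M_{N-1},\mathcal M_N$ contains
\[
U=[x^2y^{m-3}],\quad F=[y^{m-3}(y^2-x^2)],\quad
K=\begin{cases}[y^{m-5}(y^2-x^2)^2],&m\ge5,\\
[1],&m=3.\end{cases}
\]
For $m=3,$ note that $[1]=\mathcal M_0+2U.$ The functions $U$ and $K$
are positive and increasing. As $h\to0,$ we have $F/U\to-1$ and
$K/U\to+\infty.$ As $h\to h_*,$ Lemma \ref{le:asy} gives, for some
$c_1,c_2>0,$
\[
U_h\sim c_1\lambda,\qquad F_h\sim c_2\log\lambda,\qquad
K_h=O(\log\lambda).
\]
For $s\ge s_0:=\max\{0,F(h_*)/U(h_*)\}$ define
\[
G^s=F-sU+\frac{sU(h_*)-F(h_*)}{K(h_*)}\,K.
\]
Then $G^s(h_*)=0.$ The coefficient of $K$ is nonnegative, and it is
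positive for $s>s_0.$

The function $G^{s_0}$ is negative at some $h_2\in(0,h_*).$ Indeed, if
$s_0>0,$ it equals $F-s_0U,$ which is negative near $0.$ If $s_0=0,$
its derivative tends to $+\infty$ at $h_*,$ so it is negative near
$h_*.$ Fix $s>s_0$ with $G^s(h_2)<0.$ Now $G^s$ is positive near $0.$
It is also positive near $h_*,$ because its derivative tends to
$-\infty$ there. Subtracting a small positive multiple of $U,$ we
obtain a function that takes the signs $+,-,+,-$ at four increasing
points of $(0,h_*).$

Finally, we add successively small multiples of
$\mathcal M_{N-3},\dots,\mathcal M_0,$ with suitable signs. By
\eqref{eq:zero}, each one creates a new change of sign near $h=0$
while keeping the previous ones. We reach $3+(N-2)=N+1$ changes of
sign. This proves Theorem \ref{th:low} and, together with Theorems
\ref{th:one} and \ref{th:three}, also Theorem \ref{th:main}. \qed

\begin{remark}
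For $(n,m)=(1,3),$ the three limit cycles bifurcate from the center
$\dot x=y,$ $\dot y=-x^3+xy^2.$ When $\max\{n,m\}\ge5$ we do not claim
that $(n+m)/2+1$ is the maximum.
\end{remark}

\end{document}
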